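\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Pseudo-laminar chaos: burst map, noise threshold, and limits of the test for laminar chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodically driven Lorenz-like wave-particle system generates plateau signals that resemble laminar chaos. Simulations have indicated that these signals fail the test for laminar chaos [Phys. Rev. E 107, 014208 (2023)]. We prove that the test statistic tends to zero with growing record length for every nonconstant periodic driving, all parameter values, and every positive noise strength. We also prove that no fixed record length suffices: for a suitable driving with two pulses per period, the levels of the same system stay bounded and follow a chaotic cubic map over any prescribed record. The construction rests on a limit theorem that reduces the switched system with long off stages to a one-dimensional map with additive Gaussian noise. This reduction also yields strange attractors for every on value of the driving above the walking threshold. It locates the crossover from deterministic increments to a random walk at a noise strength that is exponentially small in the off duration, with an explicit exponent.
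\end{abstract}

\maketitle

\section{Introduction}

Laminar chaos was discovered in feedback systems with a periodically modulated delay \cite{Muller18}. Its signals consist of almost flat plateaus separated by short bursts, and the plateau levels are iterates of a chaotic one-dimensional map. This map survives noise and can be read off from data, which is the basis of the test for laminar chaos \cite{Hart19,Toolbox}. For suitable nonlinearities the levels diffuse \cite{Albers22}.

M\"uller-Bender, Valani, and Radons \cite{MVR} found signals of the same appearance in a periodically driven Lorenz-like model of a walking droplet. They interpreted them as integrated on-off intermittency and named them pseudo-laminar chaos. In their simulations the signals failed the test, and weak noise erased the line-like structure in the return map of the increments. They expected the test to unmask any system of this type, and bounded pseudo-laminar chaos to be hard to produce. M\"uller-Bender and Valani \cite{MV25} later tuned the driving numerically until the levels showed strong nonlinear correlations, but argued that noise makes a passed test unlikely in experiments. Pseudo-laminar signals have since been measured for superwalking droplets \cite{Sekhri}. To our knowledge, the evidence on all these questions has been numerical, experimental, or heuristic.

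In this paper we determine by proof when the test can be trusted for this model. With any amount of noise, a sufficiently long record fails the test, whatever the parameters and the shape of the periodic driving (Theorem~\ref{th:fail}). On the other hand, for every record length there is a driving for which the same system passes it, with bounded levels that follow an explicit chaotic map (Theorem~\ref{th:pass}). For switched driving we derive the map that governs the bursts (Theorem~\ref{th:map}), prove that the noiseless system has strange attractors (Theorem~\ref{th:srb}), and find the noise strength at which the bursts become independent (Corollary~\ref{co:noise}).

Several ingredients have precedents. Berglund and Kunz \cite{BK} explained chaotic hysteresis in a slowly modulated double well by a one-dimensional map that arises from rotation around a stable focus. Our burst map has the same origin. Control of bursting by exponentially small noise is known from slow-fast systems \cite{Lythe,BG}, and a stochastic driven Lorenz model was studied for convection in \cite{Osenda}. The alternation of computing and holding in Theorem~\ref{th:pass} is related to Branicky's simulation of maps by differential equations \cite{Branicky}. There the equations are designed for the purpose, whereas here only the switching times are chosen. The test statistic is a relative of Chatterjee's coefficient \cite{Chatterjee}, whose consistency theorem for independent samples does not apply to diffusing levels. Strange attractors are obtained from the theory of Wang and Young \cite{WY08,WY06}.

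In Sec.~\ref{sec:def} we define the system and derive the burst map. Section~\ref{sec:test} treats the test and Sec.~\ref{sec:noise} the noise threshold. We discuss the scope of the results in Sec.~\ref{sec:disc} and summarize in Sec.~\ref{sec:sum}. Three technical proofs are given in the appendices.

\section{System definition and burst map}
\label{sec:def}

We consider the system of \cite{MVR},
\begin{equation}
\label{eq:sys}
\dot x=X,\qquad \dot X=\sigma(Y-X)+\epsilon\,\xi(t),\qquad \dot Y=X[r(t)-Z]-Y,\qquad \dot Z=XY-bZ .
\end{equation}
Here $\sigma,b>0$, $\epsilon\ge0$, $\xi=\dot W$ is Gaussian white noise, and $r$ is bounded, piecewise continuous, and $T$-periodic. The droplet model has $b=1$. We write $v=(X,Y)^{\mathsf T}$ and $u=(v,Z)$. The levels are $x_n=x(nT)$ and the increments are $\delta_n=x_{n+1}-x_n$.

The equations are invariant under a simultaneous change of sign of $x$, $v$, and $\xi$. They are also dissipative. With $r_0=\sup|r|$ and $k_0=\min(\sigma,1,b)$, the generator $\mathcal L$ satisfies
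\begin{equation}
\label{eq:V}
V=\frac{r_0^2}{\sigma}X^2+Y^2+(Z-r_0^2)^2,\qquad
\mathcal LV\le -k_0V+br_0^4+\frac{\epsilon^2r_0^2}{\sigma}.
\end{equation}
This follows from $2rXY\le r_0^2X^2+Y^2$, since the cubic terms cancel.

\subsection{Switched driving}

As in Appendix A of \cite{MVR}, let $r$ switch between two values. We take an on value $r_+>1$ and an off value $r_-<-(\sigma-1)^2/(4\sigma)$, and define
\begin{equation}
\mu=\frac{\sigma+1}{2},\quad \nu=\sqrt{\mu^2+\sigma(r_+-1)},\quad \lambda=\nu-\mu>0,\quad \omega=\sqrt{\sigma(1-r_-)-\mu^2}.
\end{equation}
The linear part of the equation for $v$ is $M_\pm=\left(\begin{smallmatrix}-\sigma&\sigma\\ r_\pm&-1\end{smallmatrix}\right)$. The matrix $M_-$ has eigenvalues $-\mu\pm i\omega$, so $e^{M_-t}=e^{-\mu t}e^{\omega tJ}$ with $J^2=-1$. The matrix $M_+$ has eigenvalues $\lambda$ and $-\mu-\nu$. Its right and left eigenvectors for $\lambda$ are
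\begin{equation}
e_u=(1,\,1+\lambda/\sigma)^{\mathsf T},\qquad \ell=(\lambda+1,\,\sigma)/(2\nu),\qquad \ell e_u=1 .
\end{equation}

A \emph{passage} is an off stage of duration $T_-$ followed by an on stage of duration $T_+$. Levels are recorded at the end of an off stage. We describe a passage by its gain, phase, and scaled noise strength,
\begin{equation}
\label{eq:par}
\gamma=e^{\lambda T_+-\mu T_-},\qquad \theta=\omega T_-\bmod 2\pi,\qquad h=\epsilon\, e^{\mu T_-}.
\end{equation}

The limit map is built from the noiseless flows. Let $\Gamma(a)=a(e_u,0)+O(a^2)$, $a\in\mathbb R$, be the analytic parametrization of the unstable manifold of the origin for which $\Gamma(ae^{\lambda t})$ solves the on equations. It is bounded by Eq.~\eqref{eq:V}. For the off equations with initial state $u$, the limit $K(u)=\lim_{t\to\infty}e^{-M_-t}v(t)$ exists and is analytic in $u$ (Appendix~\ref{app:map}). We set
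\begin{equation}
S_\theta(u)=\ell e^{\theta J}K(u),\qquad G_\theta(a)=S_\theta(\Gamma(a)).
\end{equation}
The \emph{burst of amplitude $a$} is the solution that equals $\Gamma(ae^{\lambda t})$ for $t\le0$ and obeys the off equations for $t>0$. Its displacement is $D(a)=\int_{-\infty}^\infty X\,dt$. Both $G_\theta$ and $D$ are odd and analytic. Finally, with $e_1=(1,0)^{\mathsf T}$, let
\begin{equation}
\label{eq:Sigma}
\Sigma^2=\int_0^\infty(\ell e^{M_-t}e_1)^2\,dt+\frac{(\ell e_1)^2}{2\lambda}>0 .
\end{equation}

\begin{theorem}
\label{th:map}
Let $T_-\to\infty$ with $\gamma>0$ and $\theta$ fixed, and let $h$ converge to a finite limit, again called $h$. If the initial state of a passage converges to $u$, its final state converges in law to $\Gamma(a')$, where $a'=\gamma[S_\theta(u)+\Sigma h\zeta]$ and $\zeta$ is standard normal. Over finitely many passages starting at $\Gamma(a_0)$, the burst amplitudes and the displacements between the ends of consecutive off stages converge jointly in law to
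\begin{equation}
\label{eq:map}
a_{n+1}=\gamma\,[G_\theta(a_n)+\Sigma h\,\zeta_n],\qquad \delta_n=D(a_n),
\end{equation}
with independent standard normal $\zeta_n$. The parameters may differ from passage to passage. For $\epsilon=0$, the passage map converges to $\Gamma(\gamma S_\theta(u))$ with all derivatives on compact sets of $(u,\gamma)$.
\end{theorem}

The proof is given in Appendix~\ref{app:map}.

\subsection{Cubic map and strange attractors}

For small bursts the map can be computed. Let $\vartheta=\arctan(\omega/\nu)$.

\begin{lemma}
\label{le:small}
If $b\le2\sigma$, there are constants $\kappa>0$ and $D_1>0$ such that
\begin{equation}
\label{eq:small}
G_\theta(a)=\frac{a\,[1+O(a^2)]}{\sin2\vartheta}\,\sin\!\big(\theta+2\vartheta+\kappa a^2+O(a^4)\big),\qquad D(a)=D_1a+O(a^3).
\end{equation}
The error terms in $G_\theta$ are even analytic functions of $a$ that do not depend on $\theta$.
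\end{lemma}

\begin{proof}
Along a burst, eliminating $Y$ shows that $\psi=e^{\mu t}X$ obeys
\begin{equation}
\ddot\psi+(q+\sigma Z)\psi=0,\qquad q=-\nu^2\ \ (t<0),\qquad q=\omega^2\ \ (t>0).
\end{equation}
As $a\to0$, $\psi/a$ tends to the solution $\psi_0$ with $Z=0$. It equals $e^{\nu t}$ for $t\le0$ and $\sin(\omega t+\vartheta)/\sin\vartheta$ for $t\ge0$.

The existence of $K$ gives $\psi=aA(a)\sin(\omega t+\chi(a))+o(1)$ as $t\to\infty$, and the corresponding formula for $\dot\psi$. The functions $A$ and $\chi$ are even and analytic near zero, with $A(0)=1/\sin\vartheta$ and $\chi(0)=\vartheta$. Since $e^{\mu t}\ell v=(\dot\psi+\nu\psi)/(2\nu)$, we obtain
\begin{equation}
G_\theta(a)=\frac{aA(a)}{2\cos\vartheta}\sin\big(\theta+\vartheta+\chi(a)\big).
\end{equation}
Integrating the identity $\frac{d}{dt}(\psi\dot\psi_0-\dot\psi\psi_0)=\sigma Z\psi\psi_0$ over the real line gives
\begin{equation}
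\omega\, aA(a)A(0)\sin(\chi(a)-\vartheta)=\sigma\int Z\psi\psi_0\,dt .
\end{equation}
We have $|\psi|\le C|a|$ and $|Z|\le Ca^2e^{-\rho|t|}$ for some $\rho>0$. Dominated convergence therefore yields $\chi=\vartheta+\kappa a^2+O(a^4)$ with
\begin{equation}
\label{eq:kappa}
\kappa=\frac{\sigma\sin^2\vartheta}{\omega}\int Z_2\psi_0^2\,dt,\qquad Z_2=\lim_{a\to0}Z/a^2 .
\end{equation}
The quantity $P=Z-X^2/(2\sigma)$ satisfies $\dot P=-bP+(1-b/2\sigma)X^2$. With $X_0=e^{-\mu t}\psi_0$ this gives
\begin{equation}
Z_2(t)=\frac{X_0(t)^2}{2\sigma}+\Big(1-\frac b{2\sigma}\Big)\int_{-\infty}^te^{-b(t-t')}X_0(t')^2\,dt' ,
\end{equation}
so $\kappa>0$. Finally, $D_1=\int X_0\,dt=\lambda^{-1}+(\lambda+2\mu)/(\mu^2+\omega^2)>0$.
\end{proof}

For small $s>0$ and $c>0$ we now choose
\begin{equation}
\label{eq:tune}
\theta=\pi-2\vartheta-\kappa s^2,\qquad \gamma=\frac{c\,\sin2\vartheta}{\kappa s^2}.
\end{equation}
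Equation~\eqref{eq:small} then gives, with all derivatives on bounded sets,
\begin{equation}
\label{eq:cubic}
s^{-1}\gamma\, G_\theta(sy)=f_c(y)+O(s^2),\qquad f_c(y)=c\,y(1-y^2).
\end{equation}
Shifting $\theta$ by $\pi$ replaces $f_c$ by $-f_c$.

Recall that an SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

\begin{theorem}
\label{th:srb}
Let $\epsilon=0$ and $b\le2\sigma$, let $r_\pm$ be as above, and let the period consist of one passage. There are arbitrarily large $T_-$ for which the period map of $u$ has an SRB measure for a set of $T_+$ of positive Lebesgue measure. These parameters can be chosen so that, on the attractor, the rescaled increments $\delta_n/(sD_1)$ obey a map $f_c$ up to an arbitrarily small error.
\end{theorem}

The proof is given in Appendix~\ref{app:srb}. It holds for $r_+$ arbitrarily close to one. The chaos is thus created by the switching, and no chaotic regime of the undriven Lorenz system is needed.

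\section{Test for laminar chaos}
\label{sec:test}

The test asks whether $x_{n+p}$ is a function of $x_n$ for some lag $p$. We use its quantitative form from Appendix B of \cite{MVR}. Put $w_n=x_{n+p}-x_n$ for $0\le n<N$, and let $w_{(1)},\dots,w_{(N)}$ be these values ordered by increasing $x_n$. With sample variances,
\begin{equation}
Q_N=\frac{\Var(w_{(i+1)}-w_{(i)})}{2\Var(w_{(i)})}.
\end{equation}
Laminar chaos is signaled by $1-Q_N\approx1$ and its absence by $1-Q_N\approx0$.

\subsection{Long noisy records fail the test}

Here $r$ need not be a switched driving. In particular, the sinusoidal driving of \cite{MVR} is included.

\begin{theorem}
\label{th:fail}
Let $\sigma,b,\epsilon>0$, and assume that the periodic driving $r$ is not almost everywhere constant. For every initial state and every lag $p\ge1$, $1-Q_N\to0$ in probability as $N\to\infty$.
\end{theorem}

The proof uses only the following properties of the Markov chain $u_n=u(nT)$ and its increments. They are established in Appendix~\ref{app:erg}.

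\begin{lemma}
\label{le:erg}
Under the assumptions of Theorem~\ref{th:fail}:

(i) For every compact set $\mathcal C$ and every sufficiently large $m$, there are $\alpha>0$, a probability measure $\pi_0$, and an interval $\mathcal J$ such that for all $u_0\in\mathcal C$ the law of $(u_m,x_m-x_0)$ is at least $\alpha\,\pi_0\otimes\mathrm{Uniform}(\mathcal J)$.

(ii) The chain has a unique invariant law $\pi$ and converges to it in total variation from every initial state.

(iii) In the stationary state, $x_n-x_0$ has a symmetric density and finite variance for $n\neq0$.
\end{lemma}

The difficulty is that the ordering of the levels depends on the increments themselves. We first show that an increment is almost independent of all temporally distant levels, even when these are known exactly relative to the present level. Consider the stationary process for all $n\in\mathbb Z$, and let $\mathcal G_k$ be the $\sigma$-algebra generated by $x_i-x_0$ for $|i|\ge k$.

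\begin{lemma}
\label{le:pin}
If $\varphi$ is bounded and $\E\varphi(w_0)=0$, then $\eta_k=\E\big|\E[\varphi(w_0)\mid\mathcal G_k]\big|\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The sequence $\eta_k$ is nonincreasing. Choose $\mathcal C$ with $\pi(\mathcal C)>0$ and $m$ as in Lemma~\ref{le:erg}(i). Let $k>l>p$ be multiples of $m$.

On the index intervals $[-k,-l]$ and $[l,k]$ we generate the process in blocks of $m$ periods by splitting \cite{MT}. If a block starts in $\mathcal C$, we toss a coin with success probability $\alpha$. On success, the final state is drawn from $\pi_0$ and the displacement is drawn independently and uniformly from $\mathcal J$. Otherwise the pair is drawn from the residual law. Displacements do not act back on $u$. Given all other variables, the displacements of the successful blocks are therefore independent and uniform.

For fixed $l$, the numbers of successes in the two intervals tend to infinity in probability as $k\to\infty$, by the ergodic theorem. A sum of $j$ independent uniform variables has a unimodal density with maximum $O(j^{-1/2})$. Shifting it by $d$ changes its law by $O(|d|j^{-1/2})$ in total variation.

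Now $\mathcal G_k$ is generated by the pair $(x_k-x_0,\,x_0-x_{-k})$ and the increments outside $[-k,k]$. Replace this pair by $(x_k-x_l,\,x_{-l}-x_{-k})$. This shifts the two sums of uniform variables by $x_l-x_0$ and $x_0-x_{-l}$, whose laws do not depend on $k$. Hence the joint law of $w_0$ and the conditioning variables changes by $o(1)$ in total variation as $k\to\infty$. Since $\eta_k$ is the supremum of $\E[\varphi(w_0)F]$ over $\mathcal G_k$-measurable $F$ with $|F|\le1$, it also changes by $o(1)$.

The new conditioning variables depend only on the process outside $(-l,l)$. The Markov property gives
\begin{equation}
\lim_{k\to\infty}\eta_k\le\E\big|\E[\varphi(w_0)\mid u_{-l},u_l]\big| .
\end{equation}
By Lemma~\ref{le:erg}(ii), the joint law of $(u_{-l},w_0,u_l)$ approaches the product of its marginals in total variation as $l\to\infty$. The right-hand side therefore tends to zero.
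\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
We begin with the stationary process. Its levels are almost surely distinct by Lemma~\ref{le:erg}(iii). Let $j(n)$ be the index of the next larger level after $x_n$ in the record. The map $j$ is injective. Let $\varphi$ be bounded and odd, put $\varphi_n=\varphi(w_n)$, and define
\begin{equation}
C_N=\frac1N\sum_n\varphi_n\varphi_{j(n)} ,
\end{equation}
where terms with an undefined index are zero. We show that $\E C_N^2\to0$.

Fix $k$, and put $L=k+p$ and $B_n=\{i:|i-n|<L\}$. First, neighbors in level are rarely neighbors in time. Let $\Delta>0$. If $j(n)\in B_n$, then either the gap $x_{j(n)}-x_n$ exceeds $\Delta$, or $\min_{0<|i|<L}|x_{n+i}-x_n|\le\Delta$. The gaps add up to the range of the record. This range is $o(N)$ almost surely by the ergodic theorem, since the increments have mean zero. Only $o(N)$ gaps can thus exceed $\Delta$. The second event has a probability that does not depend on $n$ and vanishes as $\Delta\to0$. Hence
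\begin{equation}
q_N=\frac1N\sum_n\mathbb P\big(j(n)\in B_n\big)\to0 .
\end{equation}

Next, let $j_n(i)$ be the index of the next larger level after $x_i$ among the indices outside $B_n$. It equals $j(i)$ unless $j(i)\in B_n$. For $i\notin B_n$, the product $\varphi_{j_n(n)}\varphi_i\varphi_{j_n(i)}$ is determined by the differences $x_{i'}-x_n$ with $|i'-n|\ge k$. Therefore
\begin{equation}
\big|\E[\varphi_n\,\varphi_{j_n(n)}\varphi_i\varphi_{j_n(i)}]\big|\le\|\varphi\|_\infty^3\,\eta_k .
\end{equation}
For each $n$, at most $4L$ indices $i$ satisfy $i\in B_n$ or $j(i)\in B_n$. Expanding the square of $C_N$ gives
\begin{equation}
\E C_N^2\le\|\varphi\|_\infty^3\,\eta_k+2\|\varphi\|_\infty^4\,(4L/N+q_N).
\end{equation}
Letting first $N\to\infty$ and then $k\to\infty$ proves the claim.

Now let $\varphi(w)$ be $w$ truncated at a large value. By the Cauchy--Schwarz inequality and injectivity of $j$,
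\begin{equation}
\Big|\frac1N\sum_n w_nw_{j(n)}-C_N\Big|\le2\Big(\frac1N\sum_nw_n^2\Big)^{1/2}\Big(\frac1N\sum_n(w_n-\varphi_n)^2\Big)^{1/2}.
\end{equation}
The limit of the right-hand side is arbitrarily small for a large truncation value. Thus $N^{-1}\sum_nw_nw_{j(n)}\to0$ in probability. Moreover,
\begin{equation}
\sum_i(w_{(i+1)}-w_{(i)})^2=2\sum_nw_n^2-2\sum_nw_nw_{j(n)}-w_{(1)}^2-w_{(N)}^2 ,
\end{equation}
and $\max_{n<N}w_n^2=o(N)$ almost surely. Both sample means tend to zero, so the numerator and the denominator of $Q_N$ both tend to $2\E w_0^2>0$.

Finally, by Lemma~\ref{le:erg}(ii), the process from any initial state can be coupled to agree with the stationary one after a fixed large time, with probability arbitrarily close to one. From then on the levels differ by a constant. Changing finitely many data points alters the above sums by $o(N)$.
\end{proof}

\subsection{No fixed record length suffices}

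The convergence in Theorem~\ref{th:fail} is not uniform in the driving. The test can be passed on any finite record, although the velocity $X$ shows periodic on-off intermittency and $x$ does not act back on it.

\begin{theorem}
\label{th:pass}
Let $b\le2\sigma$ and let $r_\pm$ be as in Sec.~\ref{sec:def}. Fix $N$, $0<c\le3$, and $|y_0|\le2/\sqrt3$. There is a sequence of periodic drivings with values $r_\pm$ and two on stages per period, together with noise strengths $\epsilon>0$, initial states, and affine rescalings $z(t)$ of $x(t)$, such that
\begin{equation}
z(nT)\to f_c^n(y_0)\quad\text{in probability},\qquad 0\le n\le N .
\end{equation}
Each level is held, within any fixed tolerance, for a fraction of the period that tends to one. For $c=3$, $p=1$, and almost every $y_0$, the statistic $1-Q_N$ converges along this sequence to a number of the form $1-O(1/N)$.
\end{theorem}

\begin{proof}
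A period consists of two passages. The \emph{holding} passage has $\theta=-\pi/2-2\vartheta$ and $\gamma=\sin2\vartheta$. By Lemma~\ref{le:small}, its limit map is $a\mapsto-a+O(a^3)$. The \emph{computing} passage has the parameters \eqref{eq:tune} with $\theta$ shifted by $\pi$. Its limit map is $a\mapsto-sf_c(a/s)+O(s^3)$ for $a=O(s)$. The level $x_n$ is recorded at the end of the off stage of the $n$th holding passage.

Fix $s$ and start a holding passage at $\Gamma(sy_0)$. Let both off durations tend to infinity, with that of the computing passage negligible in comparison. Choose $\epsilon>0$ so small that $h\to0$ in both passages. Let $a_n$ and $a_n'$ be the amplitudes of the bursts before and after the $n$th holding passage. In the limit, Theorem~\ref{th:map} and the oddness of $f_c$ give
\begin{equation}
a_n'=-a_n+O(s^3),\qquad a_{n+1}=sf_c(a_n/s)+O(s^3),
\end{equation}
and
\begin{equation}
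\label{eq:cob}
x_{n+1}-x_n=D(a_n')+D(a_{n+1})=D_1(a_{n+1}-a_n)+O(s^3).
\end{equation}
The first burst thus erases the old level and the second writes the new one. With $z=y_0+(x-x_0)/(sD_1)$, summing Eq.~\eqref{eq:cob} gives $z(nT)=a_n/s+O(ns^2)$. As $s\to0$ we have $a_n/s\to f_c^n(y_0)$, so a diagonal sequence has the stated limit.

By Eq.~\eqref{eq:par}, the computing passage takes a vanishing fraction of the period. The bounds on $X$ in Appendix~\ref{app:map} show that, for fixed $s$, $z$ stays within any given tolerance of $z(nT)$ during the holding passage, except for times of bounded length at its two ends. We choose the diagonal sequence so that these times are also negligible.

The limit orbit stays in $[-2/\sqrt3,2/\sqrt3]$, and its increments are a Lipschitz function of its levels. The sum $\sum_i(w_{(i+1)}-w_{(i)})^2$ is therefore bounded independently of $N$. For $c=3$, the substitution $y=(2/\sqrt3)\sin\phi$ turns $f_c$ into $\phi\mapsto3\phi$. For almost every $y_0$ the levels are then distinct, and the sample variance of the increments tends to $4/3$. Hence $Q_N=O(1/N)$ for the limit orbit. The statistic is invariant under affine rescaling and continuous at records with distinct levels, which completes the proof.
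\end{proof}

The limiting levels are confined to an interval that does not depend on $N$. This is bounded pseudo-laminar chaos over the prescribed record. Between the two bursts of a transition, the signal rests for a relatively short time near $z=0$. If these rests are counted as plateaus too, the levels obey the same map at lag two, because $f_c(0)=0$.

\section{Sensitivity to noise}
\label{sec:noise}

Equation~\eqref{eq:map} describes the whole crossover between the two types of increments seen in \cite{MVR}. As $h\to0$, the points $(\delta_n,\delta_{n+1})$ concentrate on the curve
\begin{equation}
a\mapsto\big(D(a),\,D(\gamma G_\theta(a))\big).
\end{equation}
The return map of the increments is then line-like. For large $h$ the bursts become independent. Since $\Gamma$ is bounded and $K$ is continuous, $g=\sup_{\theta,a}|G_\theta(a)|$ is finite.

\begin{corollary}
\label{co:noise}
In the limit process \eqref{eq:map}, let the gains and phases be arbitrary and let every passage have scaled noise strength at least $h>0$. Then the law of $N$ successive increments differs from that of $N$ independent symmetric variables by at most
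\begin{equation}
\frac{g\sqrt N}{2\Sigma h}
\end{equation}
in total variation.
\end{corollary}

\begin{proof}
Given the past, $a_{n+1}$ is Gaussian, and the modulus of its mean is at most $g/(\Sigma h)$ standard deviations. Compare with the process in which all these means are zero. By the chain rule, the relative entropy of $N$ amplitudes is at most $Ng^2/(2\Sigma^2h^2)$. Pinsker's inequality gives the stated bound for the amplitudes. Applying the odd function $D$ to each of them cannot increase the distance.
\end{proof}

In the limit of long off stages, the crossover therefore takes place at
\begin{equation}
\label{eq:thr}
\epsilon\asymp e^{-(\sigma+1)T_-/2}.
\end{equation}
Far below this scale the increments are deterministic, and the test can be passed as in Theorem~\ref{th:pass}. Far above it, no choice of gains and phases lets any statistic of $N$ increments distinguish the limit process from a random walk. The exponent depends neither on $b$ nor on $r_\pm$.

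\section{Discussion}
\label{sec:disc}

Theorems~\ref{th:fail} and \ref{th:pass} concern different orders of limits. For a fixed noisy system the test eventually gives the right answer. For a fixed record length, a passed test does not certify a delay mechanism. The signals that pass have small bursts and require very weak noise. This agrees with the practical conclusion of \cite{MV25}, and Eq.~\eqref{eq:thr} makes that conclusion quantitative. Since the proof of Theorem~\ref{th:fail} uses only Lemma~\ref{le:erg}, it extends to any other integrated on-off system with those three properties.

As a rough comparison, the line-like example of \cite{MVR} has $\sigma=5$ and an off stage of about five time units. Equation~\eqref{eq:thr} then suggests a crossover near $e^{-15}$, far below the value $\epsilon=0.01$ at which the lines were seen to disappear. This estimate is heuristic, because that example has sinusoidal driving and a finite period.

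Some questions remain open. Theorem~\ref{th:fail} does not cover $\epsilon=0$, and Theorem~\ref{th:srb} establishes chaos but not a central limit theorem for the noiseless levels. Theorems~\ref{th:map}, \ref{th:srb}, and \ref{th:pass} require switched driving with a negative off value. Negative values of $r$ are also used in \cite{MVR}, but they lie outside the physical range of the droplet model. We have not derived convergence rates in $N$ or $T_-$.

\section{Summary}
\label{sec:sum}

We proved that the noisy, periodically driven Lorenz-like system fails the test for laminar chaos in the limit of long records, for all parameters and lags. We also showed that it can pass the test on any prescribed record, with bounded levels governed by a cubic map. For switched driving with long off stages, the bursts obey a one-dimensional map with additive Gaussian noise. This map yields strange attractors for every $r_+>1$ when $b\le2\sigma$, and it places the crossover to independent increments at the noise strength \eqref{eq:thr}.

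\appendix

\section{Reduction of the switched system}
\label{app:map}

We prove Theorem~\ref{th:map}. With $H=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, the equation for $v$ reads $\dot v=(M_\pm-ZH)v+\epsilon e_1\xi$. The estimates below are pathwise. By passing to subsequences and using Skorokhod's representation, we may treat tight quantities as bounded and convergence in law as almost sure convergence.

\emph{Off stage.} Let $n(t)=\epsilon\int_0^te^{M_-(t-t')}e_1\,dW(t')$ and $\beta=\sup_{t\le T_-}|n(t)|$. Integration by parts gives $\beta\le C\epsilon\sup_{t\le T_-}|W|$, so $\beta=O(T_-e^{-\mu T_-})$ in probability. Put $y=v-n$ and $U=|r_-|y_1^2/\sigma+y_2^2+Z^2$. Since $r_-<0$, direct differentiation gives
\begin{equation}
\dot U\le-2k_0U+C(\beta U+\beta^2\sqrt U).
\end{equation}
With $\rho=k_0/2<\mu$ and $\beta$ small, it follows that
\begin{equation}
\label{eq:decay}
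|v(t)|+|Z(t)|\le C(e^{-\rho t}+\beta).
\end{equation}
The vector $\tilde y=e^{-M_-t}y$ satisfies
\begin{equation}
\dot{\tilde y}=-Z\,e^{-M_-t}He^{M_-t}\,\tilde y-Z\,e^{-M_-t}Hn .
\end{equation}
The matrix $e^{-M_-t}He^{M_-t}$ is bounded. By Eq.~\eqref{eq:decay}, $\int_L^{T_-}|Z|\,dt\le Ce^{-\rho L}+o(1)$ for every $L\ge0$. The norm of the last term has an integral of at most $C\beta(e^{(\mu-\rho)T_-}+\beta e^{\mu T_-})$, which tends to zero. Gronwall's inequality shows that $\tilde y$ is bounded and that
\begin{equation}
|\tilde y(T_-)-\tilde y(L)|\le Ce^{-\rho L}+o(1).
\end{equation}
Without noise, the same estimate shows that $K(u)$ exists, locally uniformly in $u$. On $[0,L]$ the solution converges to the noiseless one. Letting $L\to\infty$ gives
\begin{equation}
\label{eq:offend}
e^{\mu T_-}v(T_-)=e^{\theta J}K(u)+h\int_0^{T_-}e^{M_-(T_--t')}e_1\,dW+o(1),\qquad Z(T_-)=o(1).
\end{equation}
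By Eq.~\eqref{eq:decay} and $\beta T_-\to0$, the displacement during the off stage converges to the integral of $X$ along the noiseless off solution.

\emph{On stage.} Reset the clock and put $\hat v(t)=e^{\lambda(T_+-t)}v(t)$. Then $\hat v(0)$ is $\gamma$ times the vector in Eq.~\eqref{eq:offend}. Using $\epsilon e^{\lambda T_+}=\gamma h$, we have
\begin{align}
\hat v(t)&=\hat v_{\rm lin}(t)-\int_0^te^{(M_+-\lambda)(t-t')}ZH\hat v\,dt',\label{eq:duh}\\
\hat v_{\rm lin}(t)&=e^{(M_+-\lambda)t}\hat v(0)+\gamma h\int_0^te^{-\lambda t'}e^{(M_+-\lambda)(t-t')}e_1\,dW .
\end{align}
The matrix $e^{(M_+-\lambda)t}$ is bounded and tends to $e_u\ell$. Integration by parts bounds the stochastic integral by $C\sup_{t}e^{-\lambda t/2}|W(t)|$. Hence $\sup_t|\hat v_{\rm lin}|\le B$ with a tight $B$. For fixed $L$, the vector $\hat v_{\rm lin}(T_+-L)$ converges to $a'e_u$, where $a'$ is the limit of
\begin{equation}
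\ell\hat v(0)+\gamma h\,\ell e_1\int_0^\infty e^{-\lambda t'}dW .
\end{equation}
The noises in the two stages are independent. By Eq.~\eqref{eq:offend}, $a'$ is Gaussian with mean $\gamma S_\theta(u)$ and variance $\gamma^2h^2\Sigma^2$.

As long as $|\hat v|\le2B$ on $[0,t]$ with $t\le T_+-L$, the equation $\dot Z+bZ=e^{-2\lambda(T_+-t)}\hat v_1\hat v_2$ gives
\begin{equation}
|Z(t)|+\int_0^t|Z|\,dt'\le C\big(|Z(0)|+B^2e^{-2\lambda L}\big).
\end{equation}
By Eq.~\eqref{eq:duh}, $|\hat v-\hat v_{\rm lin}|$ is at most $CB$ times the right-hand side. For $L\ge L_0(B)$ and large $T_-$, this is smaller than $B$. By continuity, $|\hat v|\le2B$ then holds up to time $T_+-L$, and
\begin{equation}
\label{eq:onend}
u(T_+-L)=a'e^{-\lambda L}(e_u,0)+O(e^{-2\lambda L})+o(1),
\end{equation}
where the constant in the $O$ term does not depend on $L$.

On final intervals of fixed length the noise disappears in the limit. Every subsequential limit of $u(T_++t)$, $t\le0$, is thus a noiseless on solution with the asymptotics \eqref{eq:onend} as $t=-L\to-\infty$. It lies on the unstable manifold and therefore equals $\Gamma(a'e^{\lambda t})$. The bound $|X(t)|\le2Be^{-\lambda(T_+-t)}$ for $t\le T_+-L_0$ gives convergence of the displacement during the on stage.

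These limits hold along every convergent sequence of initial states. The Markov property then extends them to finitely many passages, which proves Eq.~\eqref{eq:map}.

\emph{Derivatives.} Let $\epsilon=0$. A small complex neighborhood of a compact set of real initial states enters, in bounded time, a complex ball around the origin in which the off flow decays exponentially. The estimates after Eq.~\eqref{eq:decay} use only absolute values and remain valid for these complex data. Thus $K$ is analytic. For a fixed large $L$, the maps from the initial state to $u(T_+-L)$ are holomorphic and uniformly bounded on that neighborhood. They converge at real points, and hence with all derivatives by Vitali's theorem. The remaining time $L$ amounts to composition with a fixed smooth flow map. Increasing $\gamma$ by a factor $e^{\lambda t}$ amounts to composition with the on flow for a time $t$. The convergence is therefore joint in $(u,\gamma)$. \qed

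\section{Strange attractors}
\label{app:srb}

We use the main theorem of \cite{WY08}, with the criterion for its one-dimensional hypothesis from \cite{WY06}. Let $I$ be a compact interval, $\mathbb D$ a closed disk, and $F_c:I\times\mathbb D\to\operatorname{int}I$ a $C^3$ family. Suppose that at some parameter value the following conditions hold.
\begin{enumerate}
\item[(a)] The map $F_c(\cdot,0)$ has negative Schwarzian derivative, nondegenerate critical points, and only repelling periodic orbits. The orbits of its critical values stay away from the critical points.
\item[(b)] Each critical value moves with $c$ at a different velocity than the point that continues its itinerary.
\item[(c)] At each critical point, the derivative of $F_c$ along $\mathbb D$ is nonzero.
\end{enumerate}
Then every family of embeddings of $I\times\mathbb D$ into itself that is sufficiently close to $(F_c,0)$ in $C^3$, jointly in the phase variables and $c$, has an SRB measure for a set of $c$ of positive measure.

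We first check (a) and (b) for $f_c$. Its critical points are $\pm1/\sqrt3$, with critical values $\pm v_c$, where $v_c=2c/(3\sqrt3)$. Its nonzero fixed points are $\pm p_c$, where $p_c=\sqrt{1-1/c}$, and they have slope $3-2c$. Consider
\begin{equation}
\Phi(c)=f_c(v_c)+p_c=\frac{2c^2}{3\sqrt3}\Big(1-\frac{4c^2}{27}\Big)+p_c .
\end{equation}
This function is positive at $c=3\sqrt3/2$ and negative at $c=3$. Between these values,
\begin{equation}
\Phi'(c)=\frac{4c}{3\sqrt3}\Big(1-\frac{8c^2}{27}\Big)+\frac1{2c^2p_c}<-1 .
\end{equation}
Thus $\Phi$ has a simple zero $c_*$, at which both critical orbits land on repelling fixed points.

Take $I=[-y_1,y_1]$ with $v_{c_*}<y_1<2/\sqrt3$. For $c$ near $c_*$, we have $f_c(I)=[-v_c,v_c]\subset\operatorname{int}I$. The Schwarzian derivative is negative, since
\begin{equation}
f_c'f_c'''-\tfrac32(f_c'')^2=-c^2(6+36y^2).
\end{equation}
By Singer's theorem \cite{Singer}, a nonrepelling periodic orbit would attract a critical point or an endpoint of $[-v_c,v_c]$. At $c_*$ this is impossible, which proves (a).

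The continuation $\bar v_c$ of the critical value is defined by $f_c(\bar v_c)=-p_c$. At $c_*$ we have $\Phi'=f_c'(v_c)\,\partial_c(v_c-\bar v_c)\neq0$, which is (b). The simple zero and the strict inequalities persist for odd families close to $f_c$ in $C^4$. By Eq.~\eqref{eq:cubic}, conditions (a) and (b) therefore hold for $s^{-1}\gamma G_\theta(sy)$, at a parameter near $c_*$, whenever $s$ is small.

Fix such an $s$. Near the origin we use the chart
\begin{equation}
u(y,y')=\Gamma(sy)+s'\,[\,y'_1(e_s,0)+y'_2(0,0,1)\,],\qquad (y,y')\in I\times\mathbb D,
\end{equation}
where $e_s$ is the stable eigenvector of $M_+$ and $\mathbb D$ is the unit disk. Put $F_c=s^{-1}\gamma S_\theta(u(y,y'))$, with $\theta$ and $\gamma$ from Eq.~\eqref{eq:tune}. For small $s'>0$, this family maps into $\operatorname{int}I$. The gradient of $S_\theta$ at the origin is $(\ell e^{\theta J},0)\ne0$, so it does not vanish in the chart. At a critical point $\partial_yF_c=0$, and (c) follows.

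The period maps are embeddings, because they are generated by a flow. By Theorem~\ref{th:map}, they converge to $(F_c,0)$ in $C^3$ as $T_-\to\infty$ at fixed $\theta$. The cited theorem applies for all large such $T_-$, and $T_+$ is a smooth increasing function of $c$. On the attractor, Theorem~\ref{th:map} and Lemma~\ref{le:small} give $\delta_n/(sD_1)=y_n+O(s^2)+o(1)$ and $y_{n+1}=f_c(y_n)+O(s^2)+o(1)$. This proves Theorem~\ref{th:srb}. \qed

\section{Ergodicity of the noisy system}
\label{app:erg}

We prove Lemma~\ref{le:erg}. The passage from controllability to a lower bound on densities is standard \cite{AKSS}, so the main task is to verify controllability for an arbitrary driving. Because $\epsilon>0$, every smooth path $X(t)$ with the correct initial value is produced by some Lipschitz control $W$. The pair $(Y,Z)$ then solves a linear equation.

\emph{Steering to the origin.} During the first period, steer $X$ to zero along a path with zero integral, and keep $X=0$ afterwards. Then $Y$ and $Z$ decay exponentially. For all large $m$, the state $(x-x_0,u)$ at time $(m-5)T$ lies in any prescribed open neighborhood of zero, uniformly for $u_0\in\mathcal C$. Wiener measure has full support, and solutions depend continuously on $(u_0,W)$. The probability of reaching this neighborhood is therefore positive and lower semicontinuous in $u_0$, and hence bounded below on $\mathcal C$.

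\emph{Local controllability.} Reset the clock and start at the origin. Take $X=0$ on $[0,2T]$ and on $[3T,5T]$, with a small smooth nonnegative pulse in between. We claim that the derivative of the endpoint $(x,X,Y,Z)(5T)$ with respect to the control is onto $\mathbb R^4$.

Otherwise a nonzero covector annihilates its range. The $X$ component of this covector vanishes, since the final value of $X$ can be varied with arbitrarily little effect on the other components. The remaining components $p_0,p_1,p_2$ satisfy
\begin{equation}
\label{eq:adj}
p_0+p_1(t)\,[r(t)-Z(t)]+p_2(t)\,Y(t)=0\quad\text{for almost all }t,
\end{equation}
where $p_0$ is constant and $(p_1,p_2)$ solves the adjoint equations $\dot p_1=p_1-Xp_2$, $\dot p_2=Xp_1+bp_2$.

On $[0,2T]$, Eq.~\eqref{eq:adj} reads $p_0+p_1(0)e^tr(t)=0$. Comparing $t$ with $t+T$ gives $p_1(0)=0$, and then $p_0=0$. We may thus normalize $(p_1,p_2)(2T)=(0,1)$. To first order in the pulse,
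\begin{equation}
p_1(3T)=-\int_{2T}^{3T}e^{3T-t}\,X(t)\,e^{b(t-2T)}\,dt\ne0 ,
\end{equation}
so $p_1(3T)\neq0$ for a small nonzero pulse. On $[3T,5T]$, Eq.~\eqref{eq:adj} now gives
\begin{equation}
r(t)=Z-p_2Y/p_1=c_1e^{-bt}+c_2e^{(b-2)t}
\end{equation}
almost everywhere, with constants $c_1,c_2$. The right-hand side is analytic and agrees with its translate by $T$ on an interval. It is therefore periodic, and hence constant. This contradicts the assumption on $r$.

\emph{Lower bound on the density.} Choose four Cameron--Martin directions on which the derivative is invertible. Decompose $W$ into its Gaussian coordinates along these directions and an independent remainder. Apply the inverse function theorem in the four coordinates, with the initial state and the remainder as parameters. For all parameters near their reference values, the endpoint has a density bounded below on a fixed box in $\mathbb R^4$. The remainder lies near its reference value with positive probability. Together with the steering step, this proves (i).

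\emph{Convergence.} Equation~\eqref{eq:V} gives $\E[V(u_m)\mid u_0]\le e^{-k_0T}V(u_0)+C$ for all $m\ge1$, with $C$ independent of $m$. Apply (i) to a sufficiently large sublevel set of $V$. Harris' theorem \cite{HM} then gives a unique invariant law $\pi$ for the $m$-step chain, with $\int V\,d\pi<\infty$ and convergence in total variation. By uniqueness, $\pi$ is also invariant for the one-step chain. Total variation distance to $\pi$ is nonincreasing in time, which proves (ii).

Uniqueness and the reflection symmetry make the stationary displacements symmetric. Their variance is finite by Eq.~\eqref{eq:V}. The drift of $X$ is almost surely continuous in time. Given $u_0$, the law of the path $X$ on a bounded interval is therefore absolutely continuous with respect to that of $X(0)+\epsilon W$ \cite[Chap.~7]{LS}. Consequently $x_n-x_0=\int_0^{nT}X\,dt$ has a density, which proves (iii). \qed

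\end{document}
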